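# Attainable quantum limits on the photon-magnon coupling strength in driven-dissipative cavity-magnon systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photon-magnon (P-M) coupling strength $g$ governs most applications of cavity magnonics. Auxiliary cavities, squeezing, feedback and the magnon Kerr effect have all been proposed to improve its estimation. We determine the best precision attainable for a given number $N$ of dissipated quanta. Let $\kappa$ and $\gamma$ be the intrinsic loss rates of the cavity and the magnon, $\bar n$ the thermal occupation, and $C=4g^2/\kappa\gamma$ the cooperativity. General metrological bounds limit the quantum Fisher information to $4N/[\kappa\gamma(2\bar n+1)]$. We prove that a linear magnon with $C<1$, accessed only through the cavity, yields at most a fraction $4C/(1+C)^2$ of this value, whatever probe states, ancillas, gain or adaptive control are used. This holds exactly at zero temperature and under strong driving at any temperature. We then show that the Kerr effect removes the restriction. Once the Kerr shift exceeds an explicit threshold, one coherent tone and homodyne detection attain the full bound at a linearly stable working point, for every $C$. The advantage over all cavity-only strategies with a linear magnon is $(1+C)^2/4C$, which is unbounded at weak coupling.

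## I. Introduction

Magnons in an yttrium iron garnet (YIG) sphere exchange excitations with microwave photons through the magnetic-dipole interaction [1]. The same sphere has a Kerr nonlinearity of magnetocrystalline origin, which becomes observable under strong driving [2]. The P-M coupling strength $g$ sets the rate of every transfer between the two systems. It is therefore natural to ask how precisely $g$ can be measured, and whether the nonlinearity helps.

Peng, Zhu, Zhang and Zhang [3] studied this question for a driven-dissipative double-cavity-magnon system. They evaluated the quantum Fisher information (QFI) of the linearized steady state numerically. They found that photon tunneling and the Kerr effect can raise it, and that an optimized Gaussian measurement nearly attains the QFI of the primary cavity. Later studies added squeezed light [4] and coherent feedback [5]. These works compare particular devices, and leave open which precision is optimal over all of them.

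General bounds for adaptive metrology under Markovian noise offer a way to address this [6–8]. They allow arbitrary control of the whole sensor, and their general attainability in finite dimensions relies on error correction [9]. For the frequency of a single lossy mode, they can be reached by critically coupled coherent light [10] or approached near a parametric threshold [11]. Limits are also known for linear resonator networks [12,13].

The result closest to ours is that of Nadarloo and Gholami Ahangaran [14]. Their Theorem 3 concerns a linear element of impedance $Z(g)$ inside a fixed passive linear structure with vacuum noise. It bounds the QFI per incident photon by $(|\partial_gZ|/\mathrm{Re}\,Z)^2$, a value attained by a matched coherent probe. It does not cover gain, time-dependent control, thermal noise or a nonlinear element.

In the present work we measure the Fisher information $F$ of any protocol by the efficiency

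$$
\eta=\frac{\kappa\gamma\nu F}{4N},\qquad \nu=2\bar n+1 . \tag{1}
$$

The bounds of Refs. [6–8] imply $\eta\le1$. We obtain two results beyond this.

First, if the magnon is linear, is reached only through the cavity, and $C\le1$, then $\eta\le4C/(1+C)^2$. At nonzero temperature there are explicit corrections that vanish under strong driving. For fixed passive structures at zero temperature, this value follows from Ref. [14]. We prove it for arbitrary active, nonlinear and adaptive apparatus.

Second, a Kerr magnon exceeds this ceiling. Let $K$ be the Kerr coefficient, $\mu^2\gg1$ the magnon number and $\lambda=8K\mu^2/\gamma$. A coherent tone with homodyne detection attains

$$
\eta_*(C,\lambda)=\frac{4C}{4C+\big[1-C-\lambda^2/4\big]_+^{\,2}},\qquad [y]_+=\max(y,0), \tag{2}
$$

and no stationary scheme does better at the same $\lambda$. In particular $\eta_*=1$ whenever $C+\lambda^2/4\ge1$, so the protocol is then optimal among all quantum strategies. Amplifying a signal before it suffers loss is an old idea [15], as is using a driven Kerr resonator as the amplifier [16]. What is new here is the exact saturation, its threshold, and the separation from every cavity-only strategy with a linear magnon.

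Section II defines the model and its linearized dynamics. Section III derives the bounds on the QFI and the classical Fisher information (CFI) of homodyne detection. Section IV finds the optimal working points, and Sec. V concludes. Appendix A proves the reciprocity relation behind the first result. Appendix B proves stability, and Appendix C justifies the linearization.

## II. Model and dynamics

### A. The model

Let $a$ be the cavity mode that contains the YIG sphere and $m$ the magnon mode. In the frame of the drive, with $\hbar=1$,

$$
H=\Delta_aa^\dagger a+\Delta_mm^\dagger m+Km^{\dagger2}m^2+gG,\qquad G=a^\dagger m+am^\dagger , \tag{3}
$$

where $g>0$. The Kerr term of Ref. [3] differs from ours only by a shift of $\Delta_m$.

We call everything else the apparatus: auxiliary cavities, transmission lines, amplifiers, memories and measurement records. The joint state evolves for $0\le s\le t$ according to

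$$
\dot\rho=\mathcal L_s\rho=-i[H,\rho]+\kappa\mathcal D_a\rho+\gamma\mathcal D_m\rho+\mathcal C_s\rho . \tag{4}
$$

Here $\mathcal D_b=(\bar n+1)D[b]+\bar nD[b^\dagger]$ and $D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}$. The energy decay rates $\kappa,\gamma>0$ describe unmonitored baths. We give both baths the same occupation $\bar n$, since the two modes are nearly resonant.

The term $\mathcal C_s$ is an arbitrary $g$-independent Lindblad generator, and the initial state is also independent of $g$. Instantaneous operations, monitored ports and feedback are included as the usual limits [8,10]. We assume that the moments appearing below are finite, so that traces and derivatives may be interchanged.

An *unrestricted* protocol may prepare, control and measure everything, including the magnon. In a *cavity-only* protocol, the magnon starts in equilibrium with its bath and uncorrelated with the rest. Neither $\mathcal C_s$ nor the final measurement acts on it, although $\Delta_m$ may be any prescribed function of time.

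The resource is $N=N_a+N_m$, where

$$
N_a=\kappa\int_0^t\Big(\langle a^\dagger a\rangle+\frac{\bar n}{\nu}\Big)ds,\qquad
N_m=\gamma\int_0^t\Big(\langle m^\dagger m\rangle+\frac{\bar n}{\nu}\Big)ds . \tag{5}
$$

The net number of quanta absorbed by the baths is $N-\zeta(\kappa+\gamma)t$, with $\zeta=\bar n+\bar n/\nu$. This equals $N$ at zero temperature. The two also agree under *strong driving*, by which we mean $N\to\infty$ and $N/t\to\infty$ at fixed $\kappa,\gamma,g,\bar n$.

### B. Linearized dynamics

The optimal apparatus will be a single port, coupled to the cavity at rate $\kappa_e$. The Langevin equations are then [17]

$$
\begin{aligned}
\dot a&=-\big(i\Delta_a+\tfrac{\kappa+\kappa_e}{2}\big)a-igm+\sqrt{\kappa_e}\,b_{\rm in}+\sqrt\kappa\,a_{\rm in},\\
\dot m&=-\big(i\Delta_m+\tfrac\gamma2\big)m-2iKm^\dagger m^2-iga+\sqrt\gamma\,m_{\rm in}.
\end{aligned}\tag{6}
$$

The reflected field is $b_{\rm out}=b_{\rm in}-\sqrt{\kappa_e}\,a$. A tone $\langle b_{\rm in}\rangle=\beta$ sustains amplitudes $\alpha$ and $\mu$ in the two modes. We choose its phase so that $\mu>0$, and define

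$$
d=\frac{2(\Delta_m+2K\mu^2)}{\gamma},\qquad \lambda=\frac{8K\mu^2}{\gamma},\qquad d'=d+\lambda . \tag{7}
$$

At a given $\mu$, the bias field sets $d$ freely. The stationary magnon equation gives, under strong driving,

$$
-ig\alpha=\frac\gamma2(1+id)\mu,\qquad
\frac Nt=\kappa|\alpha|^2+\gamma\mu^2=\frac{\gamma\mu^2}{C}\,(1+C+d^2). \tag{8}
$$

Now shift $g$ by a small $\delta g$, linearize about a stable working point, and average over a long time $t$. The time derivatives leave only boundary terms, whose relative contribution vanishes as $t\to\infty$. The averaged fluctuations obey

$$
\begin{aligned}
\big(i\Delta_a+\tfrac{\kappa+\kappa_e}{2}\big)\delta a+ig\,\delta m&=-i\mu\,\delta g+\sqrt{\kappa_e}\,\delta b_{\rm in}+\sqrt\kappa\,a_{\rm in},\\
\tfrac\gamma2M\,\delta m+ig\,\delta a&=-i\alpha\,\delta g+\sqrt\gamma\,m_{\rm in}.
\end{aligned}\tag{9}
$$

We identify a complex quantity $z$ with the vector $(\mathrm{Re}\,z,\mathrm{Im}\,z)^T$ and write $w\cdot z=\mathrm{Re}(w^*z)$. For operators, Re denotes the Hermitian part. In this notation $Mz=(1+id)z+i\lambda\,\mathrm{Re}\,z$, that is,

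$$
M=\begin{pmatrix}1&-d\\ d'&1\end{pmatrix}. \tag{10}
$$

The linear theory is exact for $K=0$. For $K\neq0$, it becomes exact as $\mu\to\infty$ at fixed $\lambda$ and $t$ (Appendix C). All attainability statements refer to this limit, followed by $t\to\infty$.

## III. Precision bounds for the coupling strength

### A. Quantum Fisher information for unrestricted protocols

The QFI limits every locally unbiased estimator through $\mathrm{Var}(\hat g)\ge1/\mathcal F_g$. It can be written as [10,18]

$$
\mathcal F_g=\sup_O\frac{(\partial_g\langle O\rangle)^2}{\mathrm{Var}\,O}, \tag{11}
$$

where $O$ runs over the bounded observables accessible at time $t$.

Fix $O$ and propagate it backwards by $\dot O_s=-\mathcal L_s^\dagger O_s$, with $O_t=O$. Averages at time $s$ are taken in the state $\rho_s$. Define $A_s=[a,O_s]$, $B_s=[m,O_s]$ and the positive semidefinite form

$$
(X,Y)=\frac1\nu\int_0^t\Big[(\bar n+1)\langle X_s^\dagger Y_s\rangle+\bar n\langle Y_sX_s^\dagger\rangle\Big]ds,\qquad \|X\|^2=(X,X). \tag{12}
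$$

Then $\|a\|^2=N_a/\kappa$ and $\|m\|^2=N_m/\gamma$.

Consider first the noise. The mean $\langle O_s\rangle$ is constant in $s$, while

$$
\frac{d}{ds}\langle O_s^2\rangle=\sum_j\big\langle[L_j,O_s]^\dagger[L_j,O_s]\big\rangle ,
$$

where the sum runs over the jump operators of Eq. (4). We integrate and drop the initial variance and the terms from $\mathcal C_s$, all of which are nonnegative. This gives

$$
\mathrm{Var}\,O\ge\nu\big(\kappa\|A\|^2+\gamma\|B\|^2\big). \tag{13}
$$

The signal follows from first-order perturbation theory: $\partial_g\langle O\rangle=i\int_0^t\langle[G,O_s]\rangle ds$. The commutator can be expanded in two ways,

$$
i[G,O_s]=i(m^\dagger A_s+a^\dagger B_s)+\mathrm{H.c.}=i(A_sm^\dagger+B_sa^\dagger)+\mathrm{H.c.}
$$

Averaging the two forms with weights $(\bar n+1)/\nu$ and $\bar n/\nu$ yields

$$
\partial_g\langle O\rangle=S_a+S_m,\qquad S_a=-2\,\mathrm{Im}(m,A),\qquad S_m=-2\,\mathrm{Im}(a,B). \tag{14}
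$$

A change of $g$ exerts a force on each mode. The term $S_a$ is the signal produced by the force on the cavity, and $S_m$ is that produced by the force on the magnon.

For real $p$ and $q$, the Cauchy-Schwarz inequality and Eq. (13) give

$$
(pS_a+qS_m)^2\le4\big(|p|\,\|m\|\,\|A\|+|q|\,\|a\|\,\|B\|\big)^2
\le\frac{4(p^2N_m+q^2N_a)}{\kappa\gamma\nu}\,\mathrm{Var}\,O . \tag{15}
$$

Setting $p=q=1$, we find for every protocol and every $K$ that

$$
\mathcal F_g\le\frac{4N}{\kappa\gamma\nu}. \tag{16}
$$

This is an instance of the bounds of Refs. [6–8]. We have derived it in this form because the split in Eq. (14) leads to a stronger bound.

### B. Quantum Fisher information for cavity-only protocols

Let $K=0$ and consider any cavity-only protocol. Appendix A shows that the two signals then obey the reciprocity relation

$$
|S_m-S_a|\le r_T\sqrt{\mathrm{Var}\,O},\qquad
r_T=\begin{cases}0,&\bar n=0,\\ 4\sqrt{Ct/\kappa},&\bar n>0.\end{cases} \tag{17}
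$$

At zero temperature they are exactly equal, whatever is done to the cavity. The thermal remainder $r_T$ does not grow with the drive.

Take $p,q\ge0$ with $p+q=2$. Then $S_a+S_m=pS_a+qS_m+(p-1)(S_m-S_a)$ and $|p-1|\le1$. Equations (11), (15) and (17) imply

$$
\sqrt{\mathcal F_g}\le2\sqrt{\frac{p^2N_m+q^2N_a}{\kappa\gamma\nu}}+r_T . \tag{18}
$$

The best choice, $p=2N_a/N$, replaces $N$ in Eq. (16) by $4N_aN_m/N$. A linear magnon can therefore approach Eq. (16) only if the two baths absorb equal numbers of quanta.

At weak coupling they cannot do so. The magnon number obeys

$$
\frac{d}{ds}\langle m^\dagger m\rangle=-\gamma\big(\langle m^\dagger m\rangle-\bar n\big)+2g\,\mathrm{Im}\langle m^\dagger a\rangle .
$$

Integrating from the initial value $\bar n$ and applying the Cauchy-Schwarz inequality gives $N_m\le N_0+\sqrt{CN_aN_m}$, where $N_0=\bar n+\zeta\gamma t$. Since $\sqrt{CN_aN_m}\le(CN_a+N_m)/2$, it follows that

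$$
N_m\le CN_a+2N_0 . \tag{19}
$$

For $C\le1$, choose $p=2/(1+C)$ and $q=2C/(1+C)$ in Eq. (18), and use

$$
N_m+C^2N_a=CN+(1-C)(N_m-CN_a)\le CN+2N_0 .
$$

This proves our first main result. **For $K=0$ and $C\le1$, every cavity-only protocol satisfies**

$$
\sqrt{\mathcal F_g}\le\frac{4}{1+C}\sqrt{\frac{CN+2N_0}{\kappa\gamma\nu}}+r_T . \tag{20}
$$

At zero temperature $N_0=r_T=0$, so $\eta\le4C/(1+C)^2$ for all $N$ and $t$. At nonzero temperature, the same inequality holds in the strong-driving limit. The proof assumes neither Gaussian states nor stationarity.

### C. Classical Fisher information for homodyne detection

We return to arbitrary $K$ and to Eq. (9). Take the dot product of its first line with a complex number $w$ and of its second line with a complex number $v$, and add. The magnon fluctuation cancels if and only if

$$
igw=\frac\gamma2M^Tv . \tag{21}
$$

The coefficient of $\delta a$ is $[(\kappa+\kappa_e)/2-i\Delta_a]w-igv$. We require it to equal $\kappa_ew$. By Eq. (21), this means

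$$
\kappa_e+2i\Delta_a=\kappa\Big(1+C\,\frac{v}{M^Tv}\Big), \tag{22}
$$

where the quotient is one of complex numbers. The sum of the two equations then reads

$$
-\sqrt{\kappa_e}\;w\cdot\delta b_{\rm out}=\big[w\cdot(-i\mu)+v\cdot(-i\alpha)\big]\delta g+\sqrt\kappa\,w\cdot a_{\rm in}+\sqrt\gamma\,v\cdot m_{\rm in}. \tag{23}
$$

The noise entering through the port has dropped out of this quadrature. The two time-averaged bath quadratures have variances $\nu|w|^2/4t$ and $\nu|v|^2/4t$. Homodyne detection of $w\cdot b_{\rm out}$ thus gives a Gaussian outcome whose mean carries the CFI

$$
F_g=\frac{4t}{\nu}\,\frac{\big[w\cdot(-i\mu)+v\cdot(-i\alpha)\big]^2}{\kappa|w|^2+\gamma|v|^2}. \tag{24}
$$

Equation (24) also bounds more elaborate devices. By a *stationary scheme* we mean one in which the cavity is attached to a time-independent linear network, the linearized system is stable, and an output quadrature is averaged over a long time. The network may contain auxiliary cavities, parametric amplifiers, feedback loops and squeezed inputs.

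By stability, the averaged equations of such a scheme are invertible. Its readout is therefore obtained from a linear combination of them in which all internal modes cancel. The quantities $\delta m$, $\delta g$, $a_{\rm in}$ and $m_{\rm in}$ occur only in the cavity and magnon equations. The multipliers $w,v$ of these two equations must then obey Eq. (21), and the readout equals the right side of Eq. (23) plus independent noise. Hence the maximum of Eq. (24) over $v$ bounds every stationary scheme. The information in the variance of the readout does not grow with $\mu$ at fixed $\lambda$, and so does not contribute to $\eta$.

Equations (8) and (21) give

$$
w\cdot(-i\mu)=\frac{\gamma\mu}{2g}\,v\cdot(1+id'),\qquad
v\cdot(-i\alpha)=\frac{\gamma\mu}{2g}\,v\cdot(1+id), \tag{25}
$$

and $\kappa|w|^2=\gamma|M^Tv|^2/C$. With $u=2+i(d+d')$, the efficiency becomes

$$
\eta=\frac{C\,(v\cdot u)^2}{(1+C+d^2)\,\big(C|v|^2+|M^Tv|^2\big)} . \tag{26}
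$$

## IV. Optimal estimation of the photon-magnon coupling strength

### A. Effect of the magnon detuning

The quadratic form in the denominator of Eq. (26) has the matrix

$$
Q=C\mathbb 1+MM^T=\begin{pmatrix}1+C+d^2&d'-d\\ d'-d&1+C+d'^2\end{pmatrix}.
$$

The ratio $(v\cdot u)^2/v^TQv$ reaches its maximum $u^TQ^{-1}u$ at $v\propto Q^{-1}u$. Direct expansion gives

$$
\det Q=C|u|^2+(1+dd'-C)^2,\qquad u^T(\mathrm{adj}\,Q)\,u=(1+C+d^2)|u|^2 .
$$

Put $x=d+\lambda/2$ and $b=1-C-\lambda^2/4$, so that $|u|^2=4(1+x^2)$ and $1+dd'-C=b+x^2$. Then

$$
\max_v\eta=\left[1+\frac{(b+x^2)^2}{4C(1+x^2)}\right]^{-1}. \tag{27}
$$

If $b\le0$, this equals one at $x^2=-b$. If $b>0$, then $b<1$, and $(b+x^2)^2/(1+x^2)$ increases with $x^2$. The optimum is then at $x=0$ and equals $4C/(4C+b^2)$. No stationary scheme can therefore exceed Eq. (2).

### B. Effect of the Kerr nonlinearity

It remains to show that Eq. (22) gives a positive port coupling and a stable working point at the optimum.

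*At or above threshold, $C+\lambda^2/4\ge1$.* The optimal detuning obeys $1+dd'=C$. Take $v=1+id$. Then $M^Tv=C$ and $v\cdot u=1+C+d^2$, and Eq. (26) gives $\eta=1$. Equation (22) fixes the complete working point:

$$
d=-\frac\lambda2\pm\sqrt{\frac{\lambda^2}{4}+C-1},\qquad \Delta_a=\frac{\kappa d}{2},\qquad\kappa_e=2\kappa . \tag{28}
$$

By Eq. (21), $w$ is imaginary, so the optimal observable is the time average of $\mathrm{Im}\,b_{\rm out}$. Appendix B shows that this point is linearly stable for all $C$, $d$ and $\kappa/\gamma$.

*Below threshold, $C+\lambda^2/4<1$.* Here $d=-\lambda/2$ and $v=1+C+d^2+2id$. The symmetric part of $M$ has eigenvalues $1\pm\lambda/2$, which are positive because $|\lambda|<2$. Hence $\mathrm{Re}(v/M^Tv)>0$, and Eq. (22) gives $\kappa_e>\kappa$. The same positivity proves stability, since the homogeneous linearized equations give

$$
\frac{d}{ds}\big(|\delta a|^2+|\delta m|^2\big)=-(\kappa+\kappa_e)|\delta a|^2-\gamma\,\delta m\cdot M\delta m<0 .
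$$

This proves our second main result. **For all $C>0$ and all $\lambda$, a coherent tone and homodyne detection attain Eq. (2), which is the optimum over stationary schemes. For $C+\lambda^2/4\ge1$ they attain Eq. (16), which is the optimum over all protocols.**

At $\lambda=0$, Eq. (2) shows that Eq. (20) is tight. For $C<1$, the threshold reads

$$
4|K|\mu^2\ge\gamma\sqrt{1-C}. \tag{29}
$$

Above it, a Kerr magnon supplies $(1+C)^2/4C$ times the information of the best cavity-only strategy with a linear magnon. At $C=10^{-2}$, for example, this factor is about $25$.

Equation (25) explains the mechanism. Its two terms correspond to $S_a$ and $S_m$, and they coincide when $\lambda=0$, as reciprocity requires. At weak coupling most quanta sit in the cavity, so the force on the magnon is the more informative one. Reciprocity prevents the readout from giving it a larger weight. The Kerr term amplifies the magnon response in a phase-sensitive way, and at Eq. (28) the ratio of the signals becomes

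$$
\frac{S_m}{S_a}=\frac{1+d^2}{C}=\frac{N_a}{N_m}.
$$

This is the ratio needed for equality in Eq. (16).

### C. Effect of incident power and temperature

The advantage persists if incident photons are counted instead of dissipated ones. At the working point (28), the stationary cavity equation gives

$$
\beta=\frac{ig\mu}{C\sqrt{2\kappa}}\,(3+C-d^2+4id).
$$

With $N_{\rm in}=|\beta|^2t$ and Eq. (8), we find

$$
\frac{N_{\rm in}}{N}=1+\frac{(1-C+d^2)^2}{8(1+C+d^2)}. \tag{30}
$$

For $K=0$ and $C\ge1$ we have $d^2=C-1$, and the whole tone is absorbed.

For $C<1$, the two roots in Eq. (28) have product $1-C$, so one of them satisfies $d^2\le1-C$. The right side of Eq. (30) increases with $d^2$, and at this root it is at most $1+(1-C)^2/4$. The efficiency per incident photon therefore obeys

$$
\frac{\kappa\gamma\nu F_g}{4N_{\rm in}}\ge\frac{4}{4+(1-C)^2}>\frac{4}{4+(1-C)^2/C}=\frac{4C}{(1+C)^2}. \tag{31}
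$$

The last expression is the ceiling of Ref. [14], evaluated for $Z=\kappa/2+i\Delta_a+g^2/(\gamma/2+i\Delta_m)$ and maximized over detuning. It vanishes as $C\to0$. The Kerr protocol stays above $4/5$, although the tone is its only source of energy.

Temperature enters Eqs. (16) and (24) through the same factor $1/\nu$. The optimal working points are thus the same at all temperatures.

### D. Auxiliary cavities and choice of measurement

The double-cavity scheme of Ref. [3] is an unrestricted protocol, even if its steady state is prepared repeatedly and measured globally. It is therefore subject to Eq. (16), as are versions with parametric amplification or feedback. The QFI of a single steady state does not grow with the driving time, whereas Eq. (24) grows linearly and attains the bound.

If the rates in the drift matrix of Ref. [3] are read as amplitude decay rates, its parameters are $\kappa/2\pi=10$ MHz, $\gamma/2\pi=80$ MHz and $g/2\pi=41$ MHz. This gives $C\approx8.4$. In this regime a single cavity with a linear magnon is already optimal. Equation (28) prescribes $\kappa_e/2\pi=20$ MHz, $\Delta_a/2\pi\approx13.6$ MHz and $\Delta_m/2\pi\approx109$ MHz. The resulting error in $g/2\pi$ is $14.1\ \mathrm{MHz}/\sqrt N$ at $\bar n=0$. Tunneling and the Kerr effect can improve a particular configuration, as found in Ref. [3], but for these parameters they cannot raise the optimum per dissipated quantum.

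Homodyne detection is known to extract the displacement information of a bright Gaussian state [19]. Equation (28) gives a stronger statement, because the probe and the device are optimal as well as the measurement.

The protocol also tolerates detection loss. By Eq. (23), the measured quadrature at Eq. (28) has $V=\nu(1+C+d^2)/2C$ times the vacuum variance. A detector of efficiency $\eta_{\rm d}$ multiplies $F_g$ by $\eta_{\rm d}V/(\eta_{\rm d}V+1-\eta_{\rm d})$. For fixed $\eta_{\rm d}>0$, this factor tends to one as $C\to0$.

## V. Conclusion

We have determined the best precision with which the P-M coupling strength can be estimated per dissipated quantum. Our findings are as follows. (i) For a linear magnon with $C<1$, no cavity-only strategy exceeds the fraction $4C/(1+C)^2$ of the general quantum bound, up to thermal corrections that vanish under strong driving. This fraction is attained. (ii) Above the threshold (29), the Kerr effect closes the gap completely. A coherent tone and homodyne detection then reach $\mathrm{Var}(\hat g)=\kappa\gamma(2\bar n+1)/4N$ at a linearly stable working point. (iii) Below the threshold, the optimum over stationary schemes is Eq. (2). (iv) For $C\ge1$, neither the Kerr effect nor any auxiliary device improves on a suitably tuned single cavity.

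These results concern local estimation, with the other parameters known, within the rotating-wave and Markov approximations. The upper bounds (16) and (20) hold without linearization. Attainability is asymptotic in the amplitude and the duration, at fixed $C$. Since $\det M=C$ at the Kerr working point, a very small $C$ requires operation near a turning point of the magnon response, and hence longer records. We have not determined whether nonstationary protocols can exceed Eq. (2) when $K\neq0$ and the magnon number is held below threshold.

## Appendix A: Derivation of the reciprocity relation

Throughout this appendix, $K=0$ and the protocol is cavity-only. Write $\mathrm{ad}_mX=[m,X]$ and define

$$
UX=(\bar n+1)m^\dagger X-\bar nXm^\dagger,\qquad U'X=(\bar n+1)Xm-\bar n\,mX .
$$

Set $\mathcal Y=U\,\mathrm{ad}_m$ and $\mathcal Y'=-U'\,\mathrm{ad}_{m^\dagger}$. Then $\mathcal D_m^\dagger=-(\mathcal Y+\mathcal Y')/2$, and $\mathcal Y'X=(\mathcal YX)^\dagger$ for Hermitian $X$.

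The relation $[m,m^\dagger]=1$ implies that each of $U,\mathrm{ad}_m$ commutes with each of $U',\mathrm{ad}_{m^\dagger}$, and that $[\mathrm{ad}_m,U]=1$. Hence $\mathcal Y$ commutes with $\mathcal D_m^\dagger$. It also commutes with $\mathcal D_a^\dagger$ and $\mathcal C_s^\dagger$, which act on other tensor factors.

Consider $W(s)=\langle\mathcal YO_s\rangle$. We have $W(t)=0$, because $O$ commutes with $m$. We also have $\mathrm{Re}\,W(0)=-\mathrm{Tr}(O_0\mathcal D_m\rho_0)=0$, because the magnon starts in equilibrium.

Only the Hamiltonian contributes to $\dot W=\langle[\mathcal L_s^\dagger,\mathcal Y]O_s\rangle$. The map $i[H,\cdot\,]$ is a derivation, and $i[H,m]=-i\Delta_mm-iga$. The terms in $\Delta_m$ cancel, leaving

$$
\dot W=ig\big\langle(\bar n+1)(a^\dagger B_s-m^\dagger A_s)-\bar n(B_sa^\dagger-A_sm^\dagger)\big\rangle . \tag{A1}
$$

Let $I=\int_0^t\langle[a^\dagger,B_s]\rangle ds$. The Jacobi identity gives $\int_0^t\langle[m^\dagger,A_s]\rangle ds=I^*$. Comparing Eq. (A1) with Eq. (12), we obtain

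$$
W(t)-W(0)=ig\big[(a,B)-(m,A)+\zeta(I-I^*)\big].
$$

The real part of the left side vanishes, so

$$
S_m-S_a=4\zeta\,\mathrm{Im}\,I . \tag{A2}
$$

This proves Eq. (17) for $\bar n=0$.

For $\bar n>0$ we must bound $I$. Applying $\mathrm{ad}_m$ to the equation for $O_s$ and using the commutators above gives

$$
-\dot B_s=\mathcal L_s^\dagger B_s+\big(i\Delta_m-\tfrac\gamma2\big)B_s+igA_s,\qquad B_t=0 .
$$

Let $\Lambda_{s',s}$ be the propagator of Eq. (4) from $s$ to $s'$, and let $h(s,s')=\exp\int_s^{s'}(i\Delta_m-\gamma/2)\,d\tau$. Solving for $B_s$ yields

$$
I=ig\iint_{s<s'}h(s,s')\,R(s,s')\,ds\,ds',\qquad
R(s,s')=\mathrm{Tr}\Big(\rho_s\big[a^\dagger,\Lambda_{s',s}^\dagger([a,O_{s'}])\big]\Big). \tag{A3}
$$

The kernel $R$ is a second-order response to forces on the cavity, and the thermal bath supplies such forces. To see this, write

$$
\kappa\mathcal D_a=\kappa D[a]+\kappa\bar n\big(D[a]+D[a^\dagger]\big).
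$$

The second part results from averaging the evolution under the Hamiltonian $i(fa^\dagger-f^*a)$ over classical circular Gaussian noise with $\mathbb E[f(s)f^*(s')]=\kappa\bar n\,\delta(s-s')$.

Let $\Phi[f]$ be the final mean of $O$ for a given realization of $f$. It is real, and the law of total variance gives $\mathrm{Var}_f\,\Phi\le\mathrm{Var}\,O$.

The force adds $-f[a^\dagger,\cdot\,]+f^*[a,\cdot\,]$ to the adjoint generator. For $s<s'$, Gaussian integration by parts therefore gives

$$
\mathbb E\big[f^*(s)f(s')\Phi\big]=(\kappa\bar n)^2\,\mathbb E\,\frac{\delta^2\Phi}{\delta f(s)\,\delta f^*(s')}=-(\kappa\bar n)^2R(s,s').
$$

Thus $I=-ig\,\mathbb E[\Phi\,\Xi]/(\kappa\bar n)^2$, where

$$
\Xi=\iint_{s<s'}h(s,s')f^*(s)f(s')\,ds\,ds'
$$

is an iterated Itô integral. It has zero mean, and the Itô isometry gives

$$
\mathbb E|\Xi|^2=(\kappa\bar n)^2\iint_{s<s'}e^{-\gamma(s'-s)}ds\,ds'\le(\kappa\bar n)^2\,\frac t\gamma .
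$$

By the Cauchy-Schwarz inequality,

$$
|I|\le\frac{g}{\kappa\bar n}\sqrt{\frac t\gamma}\,\sqrt{\mathrm{Var}\,O}=\frac{1}{2\bar n}\sqrt{\frac{Ct}{\kappa}}\,\sqrt{\mathrm{Var}\,O}. \tag{A4}
$$

Since $\zeta\le2\bar n$, Eqs. (A2) and (A4) prove Eq. (17).

## Appendix B: Stability of the optimal working point

Let $k=\kappa/2$ and $r=\gamma/2$, so that $g^2=Ckr$. Let $\mathsf J$ be the real $2\times2$ matrix that represents multiplication by $i$. At the working point (28), the drift matrix is

$$
\mathfrak A=-\begin{pmatrix}k(3+d\mathsf J)&g\mathsf J\\ g\mathsf J&rM\end{pmatrix}.
$$

The upper left block commutes with $\mathsf J$. With $X=(z+3k+kd\mathsf J)(z+rM)$, the characteristic polynomial is therefore

$$
\det(z-\mathfrak A)=\det(X+g^2)=\det X+g^2\,\mathrm{Tr}X+g^4 .
$$

Using $1+dd'=C$ and writing $\ell=9+d^2$, we have

$$
\begin{aligned}
\det X&=(z^2+6kz+\ell k^2)(z^2+2rz+Cr^2),\\
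\mathrm{Tr}X&=2z^2+(6k+2r)z+kr(16-C-\ell).
\end{aligned}
$$

The polynomial is $z^4+c_1z^3+c_2z^2+c_3z+c_4$, with

$$
\begin{aligned}
c_1&=6k+2r,& c_2&=\ell k^2+(12+2C)kr+Cr^2,\\
c_3&=2(\ell+3C)k^2r+8Ckr^2,& c_4&=16Ck^2r^2 .
\end{aligned}\tag{B1}
$$

All four coefficients are positive. The remaining Routh-Hurwitz conditions are $c_1c_2-c_3>0$ and $c_3(c_1c_2-c_3)>c_1^2c_4$. The first holds because $\ell\ge9$:

$$
c_1c_2-c_3=6\ell k^3+(72+6C)k^2r+(24+2C)kr^2+2Cr^3>6k(3k+2r)^2 .
$$

Combining this with $c_3>2Ckr(3k+4r)$ gives

$$
\begin{aligned}
\frac{c_3(c_1c_2-c_3)-c_1^2c_4}{4Ck^2r}&>3(3k+2r)^2(3k+4r)-16r(3k+r)^2\\
&=81k^3+72k^2r+84kr^2+32r^3>0 .
\end{aligned}\tag{B2}
$$

All eigenvalues of $\mathfrak A$ therefore have negative real parts.

## Appendix C: Preparation and validity of the linearization

The working point can be reached through the port alone, even if other steady states coexist with it. Choose a smooth path $\mu(s)$ that runs from $0$ to $\mu$ in a fixed ramp time and is constant near both ends. Set

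$$
\begin{aligned}
\alpha(s)&=\frac ig\Big[\dot\mu+\big(\tfrac\gamma2+i\Delta_m+2iK|\mu|^2\big)\mu\Big],\\
\sqrt{\kappa_e}\,\beta(s)&=\dot\alpha+\big(i\Delta_a+\tfrac{\kappa+\kappa_e}2\big)\alpha+ig\mu .
\end{aligned}\tag{C1}
$$

These functions solve the classical form of Eq. (6) with zero initial amplitudes. Both modes start in equilibrium, so the protocol is cavity-only. The relative cost of the ramp vanishes as $t\to\infty$.

Next, put $K=\epsilon^2K_0$ and $(\alpha,\mu,\beta)=\epsilon^{-1}(\alpha_0,\mu_0,\beta_0)$, which keeps $\lambda$ fixed. Let the true coupling be $g+\epsilon\theta$, where $g$ is the design value.

In the frame displaced by the classical solution, the Hamiltonian is $H_{\rm lin}+H_{\rm rem}$, up to a constant. The part $H_{\rm lin}$ is independent of $\epsilon$. It generates the linearized dynamics and includes the signal term $\theta(\alpha_0^*m+\mu_0^*a+\mathrm{H.c.})$. The remainder is

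$$
H_{\rm rem}=\epsilon\theta G+2\epsilon K_0\big(\mu_0m^{\dagger2}m+\mathrm{H.c.}\big)+\epsilon^2K_0m^{\dagger2}m^2 .
$$

Purify the thermal states. Let $\Psi(s)$ and $\Psi_{\rm lin}(s)$ be the state vectors of the modes, baths and line under the exact and linearized evolutions. Duhamel's formula gives

$$
\|\Psi(t)-\Psi_{\rm lin}(t)\|\le\int_0^t\|H_{\rm rem}\Psi_{\rm lin}(s)\|\,ds=O(\epsilon t). \tag{C2}
$$

The last step holds because $\Psi_{\rm lin}$ is Gaussian, and stability keeps its first and second mode moments bounded. The estimate is uniform for bounded $\theta$.

At fixed $t$, the distribution of the centered homodyne average therefore converges in total variation to the Gaussian distribution of the linear theory. The estimator obtained by inverting Eq. (23) is asymptotically normal, and for large $t$ its variance is $1/F_g$. This is the sense in which Eq. (24) is attained for $K\ne0$.

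The resource converges as well. In the undisplaced frame, $H$ conserves $\hat n=a^\dagger a+m^\dagger m$ and the drive is of order $1/\epsilon$. Hence $\langle\hat n^2\rangle=O(\epsilon^{-4})$ at fixed $t$. For the undisplaced operators $X=\epsilon^2a^\dagger a$ and $X=\epsilon^2m^\dagger m$, it follows that

$$
\big|\langle X\rangle_\Psi-\langle X\rangle_{\Psi_{\rm lin}}\big|\le\|\Psi-\Psi_{\rm lin}\|\,\big(\|X\Psi\|+\|X\Psi_{\rm lin}\|\big)=O(\epsilon).
$$

Thus $N$ takes its classical value, Eq. (8), to leading order.

## References

[1] B. Zare Rameshti *et al.*, Cavity magnonics, Phys. Rep. **979**, 1 (2022).

[2] Y.-P. Wang *et al.*, Magnon Kerr effect in a strongly coupled cavity-magnon system, Phys. Rev. B **94**, 224410 (2016).

[3] J.-X. Peng, B. Zhu, W. Zhang, and K. Zhang, Estimation theory of photon-magnon coupling strength in a driven-dissipative double-cavity-magnon system, arXiv:2310.05412.

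[4] H. Harraf, M. Amazioug, and R. Ahl Laamara, Squeezed-light-enhanced multiparameter quantum estimation in cavity magnonics, arXiv:2601.13814.

[5] A. Naimy, A. Slaoui, A. Lakhfif, and R. Ahl Laamara, Enhanced multiparameter quantum estimation in cavity magnomechanics via a coherent feedback loop, arXiv:2602.14688.

[6] R. Demkowicz-Dobrzański, J. Czajkowski, and P. Sekatski, Adaptive quantum metrology under general Markovian noise, Phys. Rev. X **7**, 041009 (2017).

[7] S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Achieving the Heisenberg limit in quantum metrology using quantum error correction, Nat. Commun. **9**, 78 (2018).

[8] K. Wan and R. Lasenby, Bounds on adaptive quantum metrology under Markovian noise, Phys. Rev. Research **4**, 033092 (2022).

[9] S. Zhou and L. Jiang, Optimal approximate quantum error correction for quantum metrology, Phys. Rev. Research **2**, 013235 (2020).

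[10] W. Górecki, F. Albarelli, S. Felicetti, R. Di Candia, and L. Maccone, Interplay between time and energy in bosonic noisy quantum metrology, PRX Quantum **6**, 020351 (2025).

[11] P. Blinova and K. Wang, Quantum limits of critical sensing from emitted fields, arXiv:2609.15974.

[12] H.-K. Lau and A. A. Clerk, Fundamental limits and non-reciprocal approaches in non-Hermitian quantum sensing, Nat. Commun. **9**, 4320 (2018).

[13] A. Abdulghani, S. Abdo, K. As'ham, H. T. Hattori, and A. E. Miroshnichenko, Precision limits of exceptional-point sensing under internal loss and gain, arXiv:2612.43801.

[14] A. Nadarloo and M. Gholami Ahangaran, The tuning budget of light, arXiv:2612.01536.

[15] C. M. Caves, Quantum-mechanical noise in an interferometer, Phys. Rev. D **23**, 1693 (1981).

[16] C. Laflamme and A. A. Clerk, Quantum-limited amplification with a nonlinear cavity detector, Phys. Rev. A **83**, 033803 (2011).

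[17] C. W. Gardiner and M. J. Collett, Input and output in damped quantum systems, Phys. Rev. A **31**, 3761 (1985).

[18] S. L. Braunstein and C. M. Caves, Statistical distance and the geometry of quantum states, Phys. Rev. Lett. **72**, 3439 (1994).

[19] O. Pinel, J. Fade, D. Braun, P. Jian, N. Treps, and C. Fabre, Ultimate sensitivity of precision measurements with intense Gaussian quantum light, Phys. Rev. A **85**, 010101(R) (2012).
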